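\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Adm}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\ind}{ind}

\title{Elementary Capacities of Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
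We define capacities $\cc_k^{\ell,h}$ of four-dimensional Liouville domains, using holomorphic curves through $k$ points whose topology is bounded by that of a genus $h$ surface with $\ell$ punctures. We compute all of them for convex toric domains. The formula contains the Gutt--Hutchings, McDuff--Siegel, Michala and ECH capacities as special cases. On these domains it answers a question of Hofer and corrects a tentative formula of Michala. When $k-h$ has order $\sqrt k$, the capacities obey a Weyl law which recovers a two-parameter family of volumes. As an application, if a monotone toric domain embeds symplectically into a convex one, then for every $t$ the region $\{\pi|z_1|^2\geq t,\ \pi|z_2|^2\geq t\}$ has at least as much volume in the target as in the source. The curves needed for the formula come from deforming algebraic curves in a toric compactification.
\end{abstract}

\maketitle

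\section{Introduction}

\subsection{Background}

Two kinds of capacities dominate the study of four-dimensional embedding problems. The first kind comes from symplectic homology and rational symplectic field theory. On convex toric domains, these sequences grow linearly. The second kind comes from embedded contact homology (ECH) and uses curves of arbitrary genus. These sequences grow like $\sqrt k$ and detect the volume. Table \ref{tab} lists the main examples, together with their position in the family constructed here.

\begin{table}[ht]
\centering
\begin{tabular}{lllc}
\toprule
Capacity & & Curves & $(\ell,h)$\\
\midrule
Gutt--Hutchings \cite{GH} & $c_k^{GH}$ & genus $0$, one end & $(1,0)$\\
Michala \cite{Mi} & $\tilde{\mathfrak g}_k^\ell$ & genus $0$, at most $\ell$ ends & $(\ell,0)$\\
McDuff--Siegel \cite{MS} & $\tilde{\mathfrak g}_k$ & genus $0$ & $(\infty,0)$\\
ECH \cite{H1,H3} & $c_k^{ECH}$ & unrestricted & $(\infty,\infty)$\\
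\bottomrule
\end{tabular}
\caption{Capacities equal to $\cc_k^{\ell,h}$ on convex toric domains}
\label{tab}
\end{table}

Hofer asked whether both kinds are instances of one theory, each obtained by selecting a class of orbit sets and curves \cite{Sch}. Michala \cite{Mi} unified the first three rows of the table and proposed adding a genus parameter to reach the last. We carry out this program, with point constraints in place of tangency constraints.

\subsection{Main Results}

Let $\mu=(\pi|z_1|^2,\pi|z_2|^2)$. A compact set $\Omega\subset\R^2_{\geq0}$ which is the closure of its interior defines a toric domain $X_\Omega=\mu^{-1}(\Omega)$ of volume $\area(\Omega)$. We call it \textbf{monotone} if $(x,y)\in\Omega$ implies $[0,x]\times[0,y]\subset\Omega$, and \textbf{convex} if in addition $\Omega$ is convex. Put $\|v\|_\Omega^*=\max_{p\in\Omega}\langle v,p\rangle$.

Let $\V=\Z^2_{\geq0}\setminus\{0\}$. For $v=(i,j)\in\V$, put $|v|=i+j$ and let $\Delta_v$ be the convex hull of $(0,0),(j,0),(0,i)$. A \textbf{word} is a finite multiset $P=\{v_1,\dots,v_q\}$ in $\V$. We write
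\[
q(P)=q,\qquad |P|=\sum_s|v_s|,\qquad \A_\Omega(P)=\sum_s\|v_s\|^*_\Omega .
\]
Let $\Lambda_P$ be the Minkowski sum of the $\Delta_{v_s}$, and let $\Lat(P)$ be its number of lattice points. We say that $P$ is \textbf{$(k,\ell,h)$-admissible}, written $P\in\Adm_k^{\ell,h}$, if it satisfies two conditions:
\begin{itemize}
\item \textit{index:} $|P|+\min\{q(P),\ell\}+h-1\geq k$;
\item \textit{lattice count:} $\Lat(P)\geq k+1$.
\end{itemize}

\begin{theorem}\label{thm:main}
For $k\geq1$, $1\leq\ell\leq\infty$ and $0\leq h\leq\infty$, the invariants $\cc_k^{\ell,h}$ of Definition \ref{def} have the following properties.
\begin{itemize}
\item \textbf{Four-dimensional Liouville domains.}
\begin{enumerate}[label=(\alph*)]
\item They scale with the symplectic form, are nondecreasing in $k$, and are nonincreasing in $\ell$ and $h$.
\item They are monotone under generalized Liouville embeddings. These include all symplectic embeddings of disjoint unions of star-shaped domains.
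\item $\cc_k^{\ell,\infty}$ is Hutchings' alternative ECH capacity $c_k^{Alt}$ from \cite{H3}.
\end{enumerate}
\item \textbf{Convex toric domains.}
\begin{enumerate}[label=(\alph*),start=4]
\item $\displaystyle \cc_k^{\ell,h}(X_\Omega)=F_k^{\ell,h}(\Omega):=\min_{P\in\Adm_k^{\ell,h}}\A_\Omega(P)$.
\end{enumerate}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:special}
On convex toric domains,
\[
\cc_k^{1,0}=c_k^{GH},\qquad \cc_k^{\ell,0}=\tilde{\mathfrak g}_k^\ell,\qquad
\cc_k^{\infty,0}=\tilde{\mathfrak g}_k,\qquad \cc_k^{\infty,\infty}=c_k^{ECH}.
\]
\end{corollary}

\begin{example}\label{ex:ball}
The capacity $\cc_k^{\ell,h}(B^4(1))$ is the least positive integer $d$ with
\[
d(d+3)/2\geq k\qquad\text{and}\qquad 2d+\min\{d,\ell\}+h-1\geq k .
\]
The two conditions compete when $k-h$ has order $\sqrt k$.
\end{example}

Our second result describes this intermediate range. For $0\leq s\leq t$ put
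\[
\Omega_{t,s}=\{p\in\R^2_{\geq0}:\ \langle v,p\rangle\leq\|v\|^*_\Omega-t|v|-s\ \text{ for all }v\in\V\}.
\]
Up to translation by $(t,t)$, this is what remains of $\Omega$ when the axes move inward by $t$ and the rational supporting lines of the outer boundary move inward by lattice distance $s$. The sets $\Omega_{t,t}$ are the tropical \textbf{wave fronts} of \cite{KS}.

\begin{theorem}[Weyl law]\label{thm:weyl}
Let $X_\Omega$ be convex. If $(k-h_k)/\sqrt k\to\sigma\in\R$ and $\ell_k/\sqrt k\to\rho\in[0,\infty)$, then
\[
\lim_{k\to\infty}\frac{\cc_k^{\ell_k,h_k}(X_\Omega)}{\sqrt k}
=\max_{\substack{0\leq s\leq t\\ \Omega_{t,s}\neq\emptyset}}
\Bigl(2\sqrt{\area(\Omega_{t,s})}+t\sigma-(t-s)\rho\Bigr).
\]
For $\ell_k=\infty$ the same holds with $s=t$ and the last term omitted.
\end{theorem}

The ECH Weyl law recovers the volume obstruction. Theorem \ref{thm:weyl} leads to a continuum of such obstructions. The \textbf{$t$-core} of $X_\Omega$ is the subset on which $\mu_1\geq t$ and $\mu_2\geq t$. Denote its volume by $V_\Omega(t)$.

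\begin{theorem}[Cores]\label{thm:core}
Let $X_{\Omega_1},\dots,X_{\Omega_n}$ be monotone and let $X_{\Omega'}$ be convex. If $\bigsqcup_j X_{\Omega_j}$ embeds symplectically into $X_{\Omega'}$, then
\[
\sum_j V_{\Omega_j}(t)\leq V_{\Omega'}(t)\qquad\text{for every }t\geq0 .
\]
\end{theorem}

The embedding is not assumed to respect the cores or the coordinate axes.

\begin{theorem}[Wave fronts]\label{thm:front}
Let $X_\Omega$ and $X_{\Omega'}$ be convex, and suppose the first embeds symplectically into the second. Then:
\begin{enumerate}[label=(\alph*)]
\item $\area(\Omega_{t,s})\leq\area(\Omega'_{t,s})$ for all $0\leq s\leq t$.
\item $c_k^{ECH}(X_{\Omega_{t,t}})\leq c_k^{ECH}(X_{\Omega'_{t,t}})$ for all $k$, whenever $\area(\Omega_{t,t})>0$.
\end{enumerate}
\end{theorem}

Example \ref{ex:new} gives two domains with the same ECH capacities and the same genus zero capacities, for which an embedding is obstructed in intermediate genus.

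\subsection{Motivation and Remarks}

\begin{remark}[The proposal in \cite{Mi}]
Two changes to the proposal in \cite[\S8]{Mi} are needed. First, neck stretching can turn handles into ends. We therefore bound the genus and the sum of genus and number of ends. Second, the tentative formula there has no lattice count condition, and so returns the first capacity whenever $h\geq k-1$.
\end{remark}

\begin{remark}[Sources of the method]
The max-min definition follows McDuff--Siegel \cite{MS} and Hutchings \cite{H3}, who suggested its genus zero version. Bounds on ends appear in \cite{Si,Mi}, and bounds on genus appear in the spectral gaps of Chaidez--Tanny \cite{CT}. Deforming algebraic curves goes back to Gromov \cite{Gr}, and the use of minimal action to prevent breaking comes from \cite{MS}. An induction on $k$ takes the place of the obstruction bundle gluing used in \cite{MS,Mi}.
\end{remark}

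\begin{remark}[Earlier obstructions]
The closest earlier work on the applications is Hutchings' criterion \cite{H2}, which also rests on a genus inequality. For two convex domains, its strong form (which uses \cite{Choi}) implies $F_k^{\ell,h}(\Omega)\leq F_k^{\ell,h}(\Omega')$. Theorem \ref{thm:front} could thus also be deduced from it by the arguments of Section \ref{sec:comp}. Coyne \cite{Co} extends the criterion to disjoint unions and applies it asymptotically to polydisks. Miranda--Salom\~ao--Trejos \cite{MST} treat concave targets and semi-weakly convex sources. These criteria do not cover the general monotone sources of Theorem \ref{thm:core}. The obstructions to full fillings from the Ruelle invariant \cite{H4} and the affine perimeter \cite{CGMM} correspond to the first order terms of $\area(\Omega_{t,0})$ and $\area(\Omega_{t,t})$ at $t=0$.
\end{remark}

\begin{remark}[Scope]
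We prove agreement with the genus zero capacities only on convex toric domains. All statements are four-dimensional, and no stabilization property is claimed.
\end{remark}

\subsection{Paper Outline}
Section \ref{sec:def} defines the capacities and proves Theorem \ref{thm:main}(a)--(c). Sections \ref{sec:lower} and \ref{sec:upper} prove the two inequalities in (d), using curves constructed in Section \ref{sec:exist}. Section \ref{sec:comp} contains the Weyl law and the obstructions, and Section \ref{sec:future} lists open questions.

\section{Definition and Properties}\label{sec:def}

Liouville domains $(X,\lambda)$ are compact, four-dimensional and possibly disconnected. Such a domain is \textbf{nondegenerate} if all closed Reeb orbits on $\partial X$ are nondegenerate. An almost complex structure on the completion $\widehat X$ is \textbf{admissible} if it is compatible with the symplectic form and, on the end, is translation invariant, preserves the contact planes, and sends the Liouville field to the Reeb field.

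A \textbf{curve} in $\widehat X$ is a holomorphic map from a possibly disconnected punctured compact Riemann surface, nonconstant on each component and asymptotic to Reeb orbits at the punctures. Its \textbf{energy} $\A(u)$ is the total action of these orbits. A symplectic embedding $\varphi\colon(X,\lambda)\to(X',\lambda')$ is a \textbf{generalized Liouville embedding} if $\varphi^*\lambda'-\lambda$ is exact on $\partial X$.

Let $\Sigma$ be an oriented surface of finite type without closed components. Suppose its components have genus $g_i$ and $q_i$ ends, where an end is a puncture or a boundary circle. Put
\[
g(\Sigma)=\sum_i g_i,\qquad \kappa(\Sigma)=\sum_i(g_i+q_i-1).
\]
We say that $\Sigma$, or a curve with domain $\Sigma$, has \textbf{type $(\ell,h)$} if
\[
g(\Sigma)\leq h\qquad\text{and}\qquad \kappa(\Sigma)\leq h+\ell-1 .
\]

\begin{definition}\label{def}
For a nondegenerate Liouville domain $X$, let
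\[
\cc_k^{\ell,h}(X)=\sup_{J,\,x_1,\dots,x_k}\ \inf_u\ \A(u).
\]
Here $J$ is admissible, the $x_j\in X$ are distinct, and $u$ runs over $J$-holomorphic curves of type $(\ell,h)$ passing through every $x_j$. For a degenerate Liouville domain, or a disjoint union of monotone toric domains, we take the supremum over nondegenerate subdomains of the interior obtained by pushing the boundary inward along the Liouville flow.
\end{definition}

\begin{lemma}\label{lem:top}
None of the following operations increases $g$ or $\kappa$:
\begin{enumerate}[label=(\roman*)]
\item passing from a punctured surface $\Sigma$ to a compact subsurface $S$ such that each component of $\Sigma\setminus S$ contains a puncture;
\item deleting components;
\item cutting along a circle, capping with two disks, and deleting any closed component;
\item replacing a curve by its underlying simple curve.
\end{enumerate}
\end{lemma}

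\begin{proof}
The intersection form on $H_1(\Sigma;\R)$ has rank $2g(\Sigma)$, and its maximal isotropic subspaces have dimension $\kappa(\Sigma)$. In (i) we have $H_2(\Sigma,S)=0$. Hence $H_1(S)$ injects into $H_1(\Sigma)$, preserving the intersection form, and the claim follows. Cases (ii) and (iii) are immediate. For (iv), a branched cover has at least the genus and the number of punctures of its base.
\end{proof}

We stretch the neck in two kinds of exact manifolds $Z$. The first is the completion of a nondegenerate Liouville domain $X'$. The second is the divisor complement $M\setminus D$ of Section \ref{sec:upper}, where curves are closed curves in $M$ punctured along $D$, and energy means area.

Let $X$ be a nondegenerate Liouville domain in the interior of $X'$ or of $M\setminus D$, with boundary contact form $\alpha$. Suppose the symplectic form of $Z$ has a primitive equal to $e^r\alpha$ on a collar $[0,\delta)\times\partial X$. Let $J_n$ stretch the neck in this collar and converge to an admissible $J$ on $\widehat X$.

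\begin{lemma}\label{lem:neck}
Let $h<\infty$, and let $u_n$ be $J_n$-holomorphic curves in $Z$ of type $(\ell,h)$ and bounded energy, passing through $x_1,\dots,x_k\in X$. Then $\widehat X$ contains a $J$-holomorphic curve of type $(\ell,h)$ through these points. Its energy is at most the lower limit of the area of $u_n$ in the union of $X$ and the collar.
\end{lemma}

\begin{proof}
We may assume that $u_n$ has at most $k$ components. The topology is then bounded, so a subsequence realizing the lower limit converges to a building \cite{BEHWZ}. Let $u$ consist of the nonconstant components of its level in $\widehat X$. It passes through all the $x_j$.

Fix a large $R$, and let $S_n$ be the preimage under $u_n$ of $X$ together with the first $R$ units of the neck. The boundary of this region is a level $\{r_n\}\times\partial X$ of the collar. For large $n$, each boundary circle of $S_n$ is $C^1$-close to a positively oriented Reeb orbit.

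Suppose a component $T$ of the complement of $S_n$ had no puncture. By Stokes' theorem its area would be $-e^{r_n}\int_{\partial S_n\cap\overline T}u_n^*\alpha<0$, which is impossible. Thus Lemma \ref{lem:top}(i) applies to $S_n$. The domain of $u$ arises from $S_n$ by operation (iii), so $u$ has type $(\ell,h)$.

Finally, the area of $u_n|_{S_n}$ is $e^{r_n}\int_{\partial S_n}u_n^*\alpha$ with $r_n\geq0$. Letting $n\to\infty$ and then $R\to\infty$ gives the energy bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)--(c)]
Part (a) is clear. For $h=\infty$ the type condition is vacuous and Definition \ref{def} is that of \cite{H3}. This gives (c), as well as (b) for $h=\infty$.

For (b) with $h<\infty$, scaling and approximation reduce us to a nondegenerate $X$ in the interior of a nondegenerate $X'$ with $\cc_k^{\ell,h}(X')<\infty$. Adding an exact form to $\lambda'$ gives the primitive required above. Fix $J$ and $x_1,\dots,x_k$ for $X$. The action spectrum of $\partial X'$ is discrete, so each $J_n$ has a curve of type $(\ell,h)$ through these points with energy at most $\cc_k^{\ell,h}(X')$. Its area in $X'$ is at most its energy, and Lemma \ref{lem:neck} finishes the proof.
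\end{proof}

\section{Computation Lower Bound}\label{sec:lower}

For a word $P$ and a genus $g$, put
\[
d(g,P)=|P|+q(P)+g-1 .
\]

\begin{lemma}\label{lem:add}
Let $g_i,P_i,k_i$ be finitely many genera, words and positive integers with
\[
k_i\leq d(g_i,P_i),\qquad k_i\leq\Lat(P_i)-1 .
\]
Suppose $\sum k_i\geq k$, $\sum g_i\leq h$, and $\sum(g_i+q(P_i)-1)\leq h+\ell-1$. Then the union $P$ of the $P_i$ lies in $\Adm_k^{\ell,h}$.
\end{lemma}

\begin{proof}
We have $k\leq|P|+\sum(g_i+q(P_i)-1)$, and the sum is at most $h+\min\{q(P),\ell\}-1$. Finite nonempty sets $A,B\subset\Z^2$ satisfy $\#(A+B)\geq\#A+\#B-1$. Hence $\Lat(P)-1\geq\sum(\Lat(P_i)-1)\geq k$.
\end{proof}

We use the standard perturbation of a convex toric domain; see \cite[Lemma 5.4]{H2}, \cite[\S5]{H3} and \cite[\S4.1]{MS}. Conley--Zehnder indices refer to a global trivialization of the contact structure.

\begin{lemma}\label{lem:round}
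Given $\epsilon,L>0$ and a convex $X_\Omega$, there is a nondegenerate star-shaped domain $\widetilde X\subset\operatorname{int}X_\Omega$ with the following properties. Each Reeb orbit of action less than $L$ has a label $v\in\V$, action at least $(1-\epsilon)\|v\|_\Omega^*$, and $\CZ\leq2|v|+1$. A collection of orbits with total action less than $L$ and word of labels $P$ has ECH index at most $2(\Lat(P)-1)$.
\end{lemma}

\begin{proposition}
For convex $X_\Omega$ we have $\cc_k^{\ell,h}(X_\Omega)\geq F_k^{\ell,h}(\Omega)$.
\end{proposition}

\begin{proof}
Take $\widetilde X$ with $L>F_k^{\ell,h}(\Omega)$, and choose $J$ and the points generically. Let $u$ be a curve of type $(\ell,h)$ through the points with energy less than $L$. By Lemma \ref{lem:top}, we may assume that $u$ is simple and that each component $u_i$ meets $k_i\geq1$ of the points. Let $g_i$ be its genus and $P_i$ its word of labels. Genericity gives
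\[
2k_i\leq\ind(u_i)=2g_i-2+q(P_i)+\sum\CZ\leq 2d(g_i,P_i).
\]
The Fredholm index of a simple curve is at most its ECH index (see \cite[\S4]{H3}), so also $k_i\leq\Lat(P_i)-1$. Lemma \ref{lem:add} now gives $\A(u)\geq(1-\epsilon)F_k^{\ell,h}(\Omega)$. Let $\epsilon\to0$.
\end{proof}

\section{Computation Upper Bound}\label{sec:upper}

We first reduce to minimizers of a special form. If $\Lambda_P$ is a segment, then $\Lat(P)=|P|+1$. Otherwise its boundary contains at least $|P|+q(P)$ lattice points, with equality when all vectors of $P$ are primitive. Splitting a vector into equal primitive vectors changes neither $\Lambda_P$ nor the action $\A_\Omega(P)$. Replacing two vectors by their sum preserves $|P|$ and does not increase the action.

\begin{lemma}\label{lem:min}
The minimum $F_k^{\ell,h}(\Omega)$ is attained by $\{(k,0)\}$, by $\{(0,k)\}$, or by a word $P$ with the following properties. The polygon $\Lambda_P$ is two-dimensional, and there is $g\geq0$ with
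\[
d(g,P)=k,\qquad g\leq h,\qquad g+q(P)\leq h+\ell .
\]
If $g>0$, then all vectors of $P$ are primitive and $\Lambda_P$ has at least $g$ interior lattice points. In every case $|P|\leq k$.
\end{lemma}

\begin{proof}
Let $P$ be a minimizer. If $|P|\geq k$, replace it by a single vector $v$ with $|v|=k$ which is coordinatewise at most the sum of $P$, and take $g=0$.

Otherwise $\Lambda_P$ is two-dimensional. Split $P$ into $q$ primitive vectors and put $n=k+1-|P|$. Admissibility gives $n\leq\min\{q,\ell\}+h$. If $n\leq q$, merge vectors until $n$ remain and take $g=0$. The new word is admissible, since its polygon has at least $|P|+n=k+1$ boundary lattice points. If $n>q$, take $g=n-q$. The number of interior lattice points is then $\Lat(P)-|P|-q\geq g$.
\end{proof}

Next we compactify. Fix $k_0$ and $\epsilon>0$, and put
\[
H(i,j)=\|(i,j)\|_\Omega^*+\epsilon\sqrt{i^2+j^2},\qquad E_0=k_0H(1,0).
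\]
Choose $K\geq k_0$ such that $\|v\|_\Omega^*>E_0$ whenever $v\in\V$ and $|v|>K$. Let $\nu_0,\nu_1,\dots$ be the primitive vectors in $\V$ with $|\nu_i|\leq K$, ordered by slope. As in a Farey sequence, consecutive vectors form a basis of $\Z^2$ and satisfy $|\nu_i+\nu_{i+1}|>K$. Define
\[
\Omega^+=\{p\in\R^2_{\geq0}:\langle\nu_i,p\rangle\leq H(\nu_i)\text{ for all }i\}.
\]
The function $H$ is strictly increasing in each variable and strictly subadditive on nonparallel vectors. Hence every $\nu_i$ is normal to an edge, and $\Omega^+$ is a Delzant polygon. For $k\leq k_0$ we have
\begin{equation}\label{eq:plus}
F_k^{\ell,h}(\Omega^+)\leq E_0,\qquad F_k^{\ell,h}(\Omega^+)\leq F_k^{\ell,h}(\Omega)+\epsilon k .
\end{equation}
The first inequality comes from the word $\{(k,0)\}$, and the second from Lemma \ref{lem:min}.

Let $(M,\omega,J_0)$ be the toric K\"ahler surface of $\Omega^+$. Let $D_i$ be the divisor of the edge with normal $\nu_i$, and put $D=\sum D_i$. The complement $M\setminus D$ is symplectomorphic to $\operatorname{int}X_{\Omega^+}$, which contains $X_\Omega$. It is biholomorphic to $\C^2$, and the two coordinate functions have pole orders $\nu_i$ along $D_i$. The $D_i$ generate $H_2(M)$, and up to Poincar\'e duality
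\begin{equation}\label{eq:classes}
[\omega]=\sum_i H(\nu_i)D_i,\qquad c_1(M)=\sum_i(|\nu_i|+1)D_i .
\end{equation}
Fix a connected open set $O\supset X_\Omega$ with compact closure in $M\setminus D$. Let $\mathcal J$ be the space of compatible almost complex structures on $M$ which equal $J_0$ outside $O$.

\begin{proposition}\label{prop:exist}
Let $k\leq k_0$ and $h<\infty$. For every $J\in\mathcal J$ and all distinct $x_1,\dots,x_k\in O$, there is a closed $J$-holomorphic curve through the $x_j$, with no component in $D$, whose area is at most $F_k^{\ell,h}(\Omega^+)$ and which has type $(\ell,h)$ when punctured along $D$.
\end{proposition}

This is proved in the next section.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(d)]
Since $F_k^{\ell,\infty}=F_k^{\ell,k}$, we may assume $h<\infty$. Let $X\subset\operatorname{int}X_\Omega$ be nondegenerate and star-shaped. Fix an admissible $J$ and $k$ points, and stretch the neck along $\partial X$ within $\mathcal J$. Proposition \ref{prop:exist}, Lemma \ref{lem:neck} and \eqref{eq:plus} give $\cc_k^{\ell,h}(X)\leq F_k^{\ell,h}(\Omega)+\epsilon k$. Let $\epsilon\to0$ and take the supremum over $X$.
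\end{proof}

\section{Existence of Curves}\label{sec:exist}

Let $J\in\mathcal J$, and let $u$ be a simple irreducible $J$-holomorphic curve of genus $g$ and class $A$, not contained in $D$, with area at most $E_0$. It misses the nodes of $D$, since by \eqref{eq:classes} a curve through $D_i\cap D_{i+1}$ has area at least $H(\nu_i)+H(\nu_{i+1})>E_0$.

The \textbf{word} $P$ of $u$ contains one vector $m\nu_i$ for each point at which $u$ has contact order $m$ with $D_i$. By \eqref{eq:classes},
\begin{equation}\label{eq:word}
\omega(A)=\A_{\Omega^+}(P),\qquad c_1(A)=|P|+A\cdot D,\qquad q(P)\leq A\cdot D .
\end{equation}
The expected complex dimension of the space of such curves, with $g$ and $P$ fixed, is
\[
c_1(A)+g-1-\bigl(A\cdot D-q(P)\bigr)=d(g,P).
\]
The class $A$ is that of the toric line bundle with polygon $\Lambda_P$, because the two have the same degree on every $D_i$. Thus $A^2=2\area(\Lambda_P)$, and $c_1(A)$ is the lattice perimeter of $\Lambda_P$. The adjunction inequality and Pick's formula give
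\begin{equation}\label{eq:adj}
d(g,P)\leq c_1(A)+g-1\leq\tfrac12\bigl(A^2+c_1(A)\bigr)=\Lat(P)-1 .
\end{equation}

\subsection{Algebraic Curves}

The first lemma is the classical dimension count for Severi varieties; compare \cite{CH}.

\begin{lemma}\label{lem:reg}
For $J_0$ and almost every choice of $k$ points in $O$, every curve as above through the points has $d(g,P)\geq k$. If $d(g,P)=k$, the curve is regular as a solution of the problem with these point and contact conditions.
\end{lemma}

\begin{proof}
Write $u\colon C\to M$, and let $W$ be the reduced divisor $u^{-1}(D)$. Let $N$ be the cokernel of $T_C(-W)\to u^*T_M(-\log D)$. Deformations which preserve the contact orders have tangent space $H^0(N)$ and obstruction space $H^1(N)$. By \eqref{eq:word}, $\deg N=|P|+q(P)+2g-2$. Hence $\chi(N)=d(g,P)>g$. Let $N'$ be the line bundle $N/\text{torsion}$.

Stratify each of the countably many spaces of such curves with $k$ marked points by smooth varieties. By Sard's theorem, almost every $k$-tuple is a regular value of the evaluation map on every stratum. For a curve through such a tuple, $H^0(N)$ surjects onto the sum of the fibers of $N'$ at the marked points. Therefore $h^0(N')\geq k$.

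If $H^1(N')\neq0$, then $h^0(N')\leq g<d(g,P)$. Otherwise $h^0(N')=\chi(N')\leq d(g,P)$. So $k\leq d(g,P)$, and equality forces $H^1(N)=H^1(N')=0$. In that case the marked moduli space is unobstructed at $u$ and its evaluation map is a submersion there.
\end{proof}

\begin{lemma}\label{lem:nonempty}
Let $(g,P)$ be as in the two-dimensional case of Lemma \ref{lem:min} for $\Omega^+$, or let $k=1$, $g=0$, and let $P$ be a minimizing unit vector. Then $k$ general points lie on a simple irreducible $J_0$-holomorphic curve of genus $g$ with word $P$.
\end{lemma}

\begin{proof}
For a unit vector, use lines parallel to an axis. Otherwise write $P=\{(i_s,j_s)\}$, choose distinct $a_s\in\C$, and consider
\[
z\longmapsto\left(\frac{f_1(z)}{\prod_s(z-a_s)^{i_s}},\ \frac{f_2(z)}{\prod_s(z-a_s)^{j_s}}\right).
\]
Here $f_1,f_2$ are polynomials of degrees $\sum i_s\geq1$ and $\sum j_s\geq1$. We choose them with simple zeros away from the $a_s$, and with exactly one common zero. The resulting rational curve $C_0$ has word $P$. It is simple, since the origin has a single preimage and the map is immersive there.

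If $g=0$, then $C_0$ moves in a family with word $P$ of dimension at least $\chi(N)=k$. A $k$-dimensional algebraic family of distinct irreducible curves has a member through $k$ general points, so this case is done.

Suppose $g>0$, so that $q(P)=A\cdot D$. The arithmetic genus $p_a$ of $C_0$ is the number of interior lattice points of $\Lambda_P$, so $p_a\geq g$. The linear system of $C_0$ has dimension $c_1(A)+p_a-1$. In a family of reduced curves on a smooth surface, the locus where the total delta invariant is at least $\delta$ has codimension at most $\delta$ at each of its points \cite{DH}. Hence the irreducible curves of geometric genus at most $g$ form a family through $C_0$ of dimension at least $c_1(A)+g-1=k$.

Some member passes through $k$ general points. Its genus $g'$ and word $P'$ satisfy $g'\leq g$, $|P'|=|P|$ and $q(P')\leq q(P)$. Lemma \ref{lem:reg} gives $d(g',P')\geq k=d(g,P)$. Thus $g'=g$, all contacts are transverse, and $P'=P$.
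\end{proof}

\subsection{Existence via Deformation}

\begin{lemma}\label{lem:gromov}
Let $J_n\to J$ in $\mathcal J$. Let $u_n$ be connected $J_n$-holomorphic curves of type $(\ell,h)$, not contained in $D$, which converge to a stable map $u_\infty$. Let $u'$ be the simple curve underlying the nonconstant components of $u_\infty$ that are not contained in $D$. Then $u'$ has type $(\ell,h)$.
\end{lemma}

\begin{proof}
The set $u_\infty^{-1}(D)$ consists of whole components and finitely many further points. Take a regular neighborhood of it, and let $T_n$ be the corresponding subsurface of the closed domain of $u_n$. For large $n$, the surface $T_n$ contains every puncture of $u_n$.

Let $T$ be a component of $T_n$. The intersection number of $u_n|_T$ with $\sum H(\nu_i)D_i$ agrees with that of the limit. By \eqref{eq:classes}, it is a sum of areas of components in $D$ and of weighted local intersection numbers of the other components. This sum is positive, so $T$ contains a puncture. Apply Lemma \ref{lem:top}(i) to the complement of $T_n$, followed by (iii) and (iv).
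\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We argue by induction on $k$, for all $\ell$ and $h$ together. Put $E=F_k^{\ell,h}(\Omega^+)$ and take a minimizer $P$ from Lemma \ref{lem:min}. If $k\geq2$ and $P$ is $\{(k,0)\}$ or $\{(0,k)\}$, use a union of $k$ curves of type $(1,0)$ from the case $k=1$. Otherwise we have a pair $(g,P)$ as in Lemma \ref{lem:nonempty}.

Suppose the conclusion fails for some $J_1\in\mathcal J$ and some tuple of points $\mathbf x_1$.

\textbf{Step 1: a cobordism.}
Choose $\mathbf x_0$ so that Lemma \ref{lem:nonempty} holds, and so that Lemma \ref{lem:reg} holds for each subtuple. Join $(J_0,\mathbf x_0)$ to $(J_1,\mathbf x_1)$ by a generic path $(J_\tau,\mathbf x_\tau)$.

A simple curve through one of the points has injective points in $O$, where $J$ may be varied freely. The usual transversality theorem therefore applies, including the contact conditions along $D$; see \cite[Ch.~3]{MSa} and \cite[\S6]{CM}. Over $0<\tau<1$, the curves of genus $g'$ and word $P'$ through $k'\geq1$ of the points form a manifold of dimension $2(d(g',P')-k')+1$. Together with Lemma \ref{lem:reg}, this shows that any such curve with $\tau<1$ satisfies
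\begin{equation}\label{eq:dim}
k'\leq d(g',P').
\end{equation}

Let $\mathcal M$ be the space of pairs $(\tau,u)$, where $u$ is a simple irreducible $J_\tau$-holomorphic curve of genus $g$ and word $P$, with marked points mapping to $\mathbf x_\tau$. These curves have type $(\ell,h)$ and area $E$, so the fiber over $\tau=1$ is empty. Thus $\mathcal M$ is a one-manifold whose boundary is the fiber over $\tau=0$. It carries the usual orientation, obtained by deforming the linearized operator to a complex linear one. The boundary is nonempty by Lemma \ref{lem:nonempty}. Its points are regular for the integrable structure $J_0$, so they all have the same sign. We obtain a contradiction by showing that $\mathcal M$ is compact.

\textbf{Step 2: limits with several components.}
Take a sequence in $\mathcal M$. Forget the marked points and pass to a subsequence converging to a stable map $u_\infty$ at time $\tau$. The curve $u'$ of Lemma \ref{lem:gromov} has type $(\ell,h)$, has area at most $E$, and passes through $\mathbf x_\tau$. In particular $\tau<1$.

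Assign each point to one component of $u'$ containing it, and discard the components which receive no point. Let the remaining components have genera $g_i$, words $P_i$, and $k_i$ assigned points, for $1\leq i\leq r$. By \eqref{eq:dim} and \eqref{eq:adj},
\[
k_i\leq d(g_i,P_i)\leq\Lat(P_i)-1 .
\]
Hence $P_i$ is $(k_i,q(P_i),g_i)$-admissible.

Suppose $r\geq2$. Then each $k_i<k$. By induction there are $J_1$-holomorphic curves of type $(q(P_i),g_i)$ and area at most $\A_{\Omega^+}(P_i)$ through the corresponding points of $\mathbf x_1$. Their union has type $(\ell,h)$ and area at most $E$. This contradicts the choice of $(J_1,\mathbf x_1)$.

\textbf{Step 3: limits with one component.}
We now have $r=1$. By Lemma \ref{lem:add}, $P_1\in\Adm_k^{\ell,h}$, so this component has area at least $E$. It therefore carries all the area of $u_\infty$. So $u_\infty$ has exactly one nonconstant component, which is simple and represents the whole class $A$. From \eqref{eq:word} and $d(g_1,P_1)\geq k=d(g,P)$ we get
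\begin{equation}\label{eq:gq}
g_1+q(P_1)\geq g+q(P).
\end{equation}

We claim $g_1=g$. We know $g_1\leq g$, which settles the case $g=0$. If $g>0$, then $q(P)=A\cdot D\geq q(P_1)$, and the claim follows from \eqref{eq:gq}.

The nonconstant component thus has the full genus. Stability then rules out nodes and constant components, so the convergence is smooth. Contact points with $D$ can only merge in the limit, and by \eqref{eq:gq} they do not. Hence $P_1=P$. After passing to a subsequence, the marked points converge to distinct points, since their images are distinct. The limit lies in $\mathcal M$, so $\mathcal M$ is compact.

For $k=1$ the case $r\geq2$ cannot occur, so this argument also starts the induction.
\end{proof}

\section{Computations}\label{sec:comp}

\subsection{The Known Capacities}

\begin{proof}[Proof of Corollary \ref{cor:special}]
For $h=\infty$, Theorem \ref{thm:main}(d) is the formula
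\begin{equation}\label{eq:ech}
c_k^{ECH}(X_\Omega)=\min\{\A_\Omega(P):\Lat(P)\geq k+1\}
\end{equation}
of \cite[Prop.~5.6]{H2}; see also \cite[\S5]{H3}.

By \cite[Thm.~1.1 and Prop.~3.5]{Mi}, $\tilde{\mathfrak g}_k^\ell(X_\Omega)$ is the least action of a word with $q(P)\leq\ell$ and $d(0,P)\geq k$, such that $q(P)=1$ or $\Lambda_P$ is two-dimensional. Such a word lies in $\Adm_k^{\ell,0}$, by the count of boundary points in Section \ref{sec:upper}. Conversely, for $h=0$ the minimizers of Lemma \ref{lem:min} are of this kind. The cases $\ell=1$ and $\ell=\infty$ are the formulas of \cite{GH} and \cite{MS}.
\end{proof}

For the unit ball, a word of action $d$ satisfies $\Lambda_P\subset\Delta_{(d,d)}$, $|P|\leq2d$ and $q(P)\leq d$. The word made of $d$ copies of $(1,1)$ attains all three bounds. This proves the formula in Example \ref{ex:ball}.

\subsection{The Weyl Law}

A \textbf{real word} $\pi$ assigns multiplicities $m_v\in\R_{\geq0}$ to finitely many $v\in\V$. The functions $\A_\Omega$, $|\cdot|$ and $q$ extend linearly, and $\Lambda_\pi=\sum m_v\Delta_v$. By the Brunn--Minkowski inequality, the set $\mathcal K$ of real words with $\area(\Lambda_\pi)\geq1$ is convex. Put
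\[
N_{t,s}(\pi)=\A_\Omega(\pi)-t|\pi|-s\,q(\pi).
\]

\begin{lemma}\label{lem:wulff}
The infimum of $N_{t,s}$ over $\mathcal K$ is $2\sqrt{\area(\Omega_{t,s})}$ if $\Omega_{t,s}\neq\emptyset$, and is $-\infty$ otherwise.
\end{lemma}

\begin{proof}
Write $Q=\Omega_{t,s}$ and $N=N_{t,s}$. If $Q$ is empty, then $0\notin Q$, so $N(v)<0$ for some $v$. Adding copies of $v$ sends $N$ to $-\infty$.

Otherwise $N(\pi)\geq\A_Q(\pi)$. The right side is twice the mixed area of $Q$ and $\Lambda_\pi$, so by Minkowski's inequality it is at least $2\sqrt{\area(Q)}$ on $\mathcal K$.

For small $\eta>0$, let $Q_\eta\subset\R^2_{\geq0}$ be the polygon defined by $\langle v,p\rangle\leq N(v)+\eta|v|$ for $|v|\leq1/\eta$. It has positive area and decreases to $Q$ as $\eta\to0$. Write $Q_\eta=\Lambda_\pi$, using only vectors whose inequalities define edges. Then $N(\pi)\leq\A_{Q_\eta}(\pi)=2\area(Q_\eta)$. Divide $\pi$ by $\sqrt{\area(Q_\eta)}$ and let $\eta\to0$.
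\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Define
\[
\Phi_\Omega(\sigma,\sigma')=\inf\{\A_\Omega(\pi):\pi\in\mathcal K,\ |\pi|+q(\pi)\geq\sigma,\ |\pi|\geq\sigma'\}.
\]
This function is finite, convex and nondecreasing on $\R^2$. We first show that the limit in the theorem is $\Phi_\Omega(\sigma,\sigma')$ with $\sigma'=\sigma-\rho$. The index condition is equivalent to the two inequalities
\[
|P|+q(P)\geq k+1-h_k,\qquad |P|\geq k+1-h_k-\ell_k .
\]
Pick's formula gives $\area(\Lambda_P)\leq\Lat(P)-1\leq\area(\Lambda_P)+|P|$.

Fix $\eta>0$. If $\pi$ competes in the definition of $\Phi_\Omega(\sigma,\sigma')$, then rounding up the multiplicities of $(1+\eta)\sqrt k\,\pi$ gives an admissible word for large $k$. This proves the upper bound. It also shows that minimizers $P_k$ satisfy $|P_k|=O(\sqrt k)$. Then $(1+\eta)P_k/\sqrt k$ is a competitor for large $k$, which proves the lower bound.

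For $0\leq s\leq t$, the definition of $\Phi_\Omega$ gives
\begin{equation}\label{eq:dual}
\Phi_\Omega(\sigma,\sigma')\geq\inf_{\mathcal K}N_{t,s}+s\sigma+(t-s)\sigma'.
\end{equation}
Now choose $(s,t-s)$ to be a subgradient of $\Phi_\Omega$ at $(\sigma,\sigma')$. Its entries are nonnegative. For every $\pi\in\mathcal K$,
\begin{align*}
\A_\Omega(\pi)&\geq\Phi_\Omega(|\pi|+q(\pi),|\pi|)\\
&\geq\Phi_\Omega(\sigma,\sigma')+s(|\pi|+q(\pi)-\sigma)+(t-s)(|\pi|-\sigma').
\end{align*}
So \eqref{eq:dual} is an equality for this choice, and Lemma \ref{lem:wulff} gives the formula. For $\ell_k=\infty$, omit the constraint $|\pi|\geq\sigma'$ throughout.
\end{proof}

Combining \eqref{eq:dual} with the choice $(\sigma,\sigma')=(|\pi|+q(\pi),|\pi|)$ gives the inverse formula
\begin{equation}\label{eq:inverse}
\inf_{\mathcal K}N_{t,s}=\inf_{\sigma'\leq\sigma}\bigl(\Phi_\Omega(\sigma,\sigma')-s\sigma-(t-s)\sigma'\bigr).
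\end{equation}

\begin{remark}[The critical genus]
Let $w=\|(1,0)\|_\Omega^*+\|(0,1)\|_\Omega^*$. For smooth $X_\Omega$ this is the Ruelle invariant \cite{H4}. When $\rho=0$, the maximum in Theorem \ref{thm:weyl} occurs at $s=0$. The function $2\sqrt{\area(\Omega_{t,0})}$ is concave, with derivative $-w/\sqrt{\vol(X_\Omega)}$ at $t=0$. Hence the limit equals the ECH value $2\sqrt{\vol(X_\Omega)}$ exactly when $\sigma\leq w/\sqrt{\vol(X_\Omega)}$.
\end{remark}

\subsection{Cores of Monotone Domains}

Nonconvex domains are not covered by our formula, so we prove a lower bound directly. A bound on the topology of a curve forces its ends to have large total rotation. Each unit of rotation then costs energy $t$, in addition to the area of the curve in the core.

\begin{proposition}\label{prop:core}
Let $X$ be a finite disjoint union of monotone toric domains, and let $t>0$. Let $B$ be a finite disjoint union of irrational ellipsoids embedded in the interior of the $t$-core of $X$. For finite $\ell$ and $h$,
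\[
\cc_k^{\ell,h}(X)\geq t(k+1-h-\ell)+c_k^{Alt}(B).
\]
\end{proposition}

\begin{proof}
Put $c=\cc_k^{\ell,h}(X)$. This is finite, since $X$ embeds in a ball. Discard the components which miss $B$, and carry out Steps 1 and 2 on each remaining component. Write $\lambda=\mu_1d\theta_1+\mu_2d\theta_2$, with angles of period one.

\textbf{Step 1: the domain and the almost complex structure.}
The relative interior of $\Omega$ in $\R^2_{\geq0}$ contains a finite union of rectangles $[0,x]\times[0,y]$, with $x,y>t$, whose interiors cover $\mu(B)$. Tilt the sides of this staircase slightly and round its corners. We obtain a smaller monotone domain whose outer boundary is smooth and has strictly positive normal. This boundary crosses the lines $\mu_2=t$ and $\mu_1=t$ at points $(a,t)$ and $(t,b)$. We arrange that it is a straight segment of irrational slope from each axis to slightly past the corresponding point.

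Over these two segments, the only closed Reeb orbits are covers of the two orbits on the axes. A $C^\infty$-small perturbation of the boundary, supported where $\mu_1,\mu_2>t$, gives a nondegenerate domain $\widetilde X\subset\operatorname{int}X$.

Let $R_1=\mu^{-1}([t,a]\times[0,t])$ and $R_2=\mu^{-1}([0,t]\times[t,b])$. We use admissible almost complex structures which preserve the splitting $\C\oplus\C$ along $R_1\cup R_2$. To see that these exist, note that $R_1\cup R_2$ meets $\partial\widetilde X$ only in the tori over $(a,t)$ and $(t,b)$. Near either torus the Reeb field is $n_1\partial_{\theta_1}+n_2\partial_{\theta_2}$ with constants $n_j>0$. There the structure given by $J(\mu_j\partial_{\mu_j})=n_j\partial_{\theta_j}$ is both split and admissible. In the interior of the core, $J$ may be any compatible structure.

\textbf{Step 2: a one-form.}
Let $\widetilde\lambda$ equal $\lambda$ on $\widetilde X$, and the pullback of the contact form on the cylindrical end. Let $U$ be the core of $\widetilde X$ together with the part of the end lying over it. Define a one-form on the completion by
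\[
\beta=\begin{cases}
\widetilde\lambda-t(d\theta_1+d\theta_2)&\text{on }U,\\
(\mu_j-t)\,d\theta_j&\text{on }R_j,\\
0&\text{on }\mu^{-1}([0,t]^2),\\
(a-t)\,d\theta_1&\text{on the remaining region along the $z_1$-axis},\\
(b-t)\,d\theta_2&\text{on the remaining region along the $z_2$-axis}.
\end{cases}
\]
The formulas agree on overlaps, so $\beta$ is locally Lipschitz. Its differential is $d\widetilde\lambda$ on $U$, is $d\mu_j\wedge d\theta_j$ on $R_j$, and vanishes elsewhere. Hence $d\beta$ is nonnegative on complex lines and equals the symplectic form on the core.

For a Reeb orbit $\gamma$, define $n(\gamma)$ by $\int_\gamma\beta=\A(\gamma)-t\,n(\gamma)$. Stokes' theorem gives, for every curve $u$,
\begin{equation}\label{eq:cal}
\A(u)\geq t\sum_{\text{ends}}n(\gamma)+(\text{area of $u$ in the core}).
\end{equation}

We claim that $\CZ(\gamma)\leq2n(\gamma)+1$ for orbits of action at most $c$, provided the perturbation is small enough. Suppose the segment meeting the $\mu_1$-axis has normal $(1,m)$. The $i$-fold axis orbit has action $i(a+mt)$, so $n(\gamma)=i(1+m)$. As on an ellipsoid, $\CZ(\gamma)=2\lfloor i(1+m)\rfloor+1$. The other axis is symmetric.

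Any other orbit lies in $U$ and is close to a toric orbit of some class $(i,j)$. Then $n(\gamma)=i+j$. This is the rotation number of the toric orbit (see \cite{H4}), so $\CZ(\gamma)\leq2(i+j)+1$. The claim follows.

\textbf{Step 3: the estimate.}
Fix an admissible $J_B$ on $\widehat B$ and $k$ distinct points in the interior of $B$. Choose structures $J_n$ as in Step 1 which stretch the neck along $\partial B$, are generic in $B$, and converge to $J_B$. For each $n$ there is a curve $u_n$ of type $(\ell,h)$ and energy at most $c$ through the points. We may assume it is simple and that each component contains one of the points.

A component through $k_i$ of the points has index at least $2k_i$. Summing over the components and using the claim gives
\[
k\leq(h+\ell-1)+\sum_{\text{ends}}n(\gamma).
\]
By \eqref{eq:cal}, the area of $u_n$ in the core is at most $c-t(k+1-h-\ell)$. Lemma \ref{lem:neck} yields a $J_B$-holomorphic curve through the points with at most this energy. Taking the supremum over $J_B$ and the points proves the proposition.
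\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
We may assume $t>0$ and $V:=\sum_jV_{\Omega_j}(t)>0$. By Vitali's covering theorem, we can choose $B$ with volume arbitrarily close to $V$. We have $c_k^{Alt}(B)/\sqrt k\to2\sqrt{\vol(B)}$ by \cite[\S4]{H3}. Proposition \ref{prop:core}, monotonicity and the Weyl law for $X_{\Omega'}$ then give
\[
\Phi_{\Omega'}(\sigma,\sigma')\geq t\sigma'+2\sqrt V\qquad\text{for all }\sigma'\leq\sigma .
\]
By \eqref{eq:inverse} with $s=0$ and Lemma \ref{lem:wulff}, $\area(\Omega'_{t,0})\geq V$. Finally, $\Omega'_{t,0}$ is a translate of the moment image of the $t$-core of $X_{\Omega'}$.
\end{proof}

\subsection{Wave Fronts}

\begin{lemma}\label{lem:tight}
Let $X_\Omega$ be convex, let $t>0$, and suppose $Q=\Omega_{t,t}$ has positive area. For every $v\in\V$ there is a word $P$ of primitive vectors with $\Delta_v\subset\Lambda_P$ and $N_{t,t}(P)=\|v\|_Q^*$.
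\end{lemma}

\begin{proof}
For $p\in Q$ and $w\in\R^2$, put $e_p(w)=\|w\|_\Omega^*-\langle w,p+(t,t)\rangle$. This is sublinear in $w$. The inequalities defining $Q$ say that $e_p(w)\geq t$ for $w$ in
\[
\V^+=\V\cup\{(-1,0),(0,-1)\}.
\]
Since $\Omega$ is monotone, $e_p$ is linear on each of the other three quadrants. Hence $e_p(w)\geq2t$ for all nonzero lattice vectors outside $\V^+$.

The point $p+(t,t)$ lies in the interior of $\Omega$. Otherwise $e_p$ would vanish on a ray, and there are nonzero lattice points arbitrarily close to any ray. By compactness, only finitely many of the defining inequalities matter near $Q$, so $Q$ is a polygon.

Let $p$ be a vertex at which $\langle v,\cdot\rangle$ is maximal. Call a lattice vector $w$ \emph{tight} if $e_p(w)=t$. Tight vectors are primitive, lie in $\V^+$, and generate the normal cone at $p$. Choose consecutive tight vectors $w,w'$ whose cone contains $v$. By sublinearity, every nonzero lattice point of the triangle with vertices $0,w,w'$ is tight, and so equals $w$ or $w'$. Thus $w,w'$ is a basis of $\Z^2$, and $v=mw+m'w'$ with integers $m,m'\geq0$.

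Let $P$ consist of those summands which lie in $\V$. Each of them satisfies $N_{t,t}(w)=\langle w,p\rangle$, while the omitted ones pair to zero with $p$. Hence $N_{t,t}(P)=\langle v,p\rangle=\|v\|_Q^*$. The sum of $P$ is coordinatewise at least $v$, so $\Delta_v\subset\Lambda_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:front}]
Monotonicity gives $\Phi_\Omega\leq\Phi_{\Omega'}$ on $\{\sigma'\leq\sigma\}$. Part (a) follows from \eqref{eq:inverse} and Lemma \ref{lem:wulff}.

For (b) we may assume $t>0$. Write $N$ and $N'$ for the functions $N_{t,t}$ of $\Omega$ and $\Omega'$. By (a), $\Omega'_{t,t}$ has positive area. Apply Lemma \ref{lem:tight} to each vector of a minimizer in \eqref{eq:ech} for $\Omega'_{t,t}$. This gives a word $P'$ of primitive vectors with
\[
\Lat(P')\geq k+1,\qquad N'(P')=c_k^{ECH}(X_{\Omega'_{t,t}}).
\]
Since $\A_{\Omega_{t,t}}\leq N$, it suffices to find $P$ with $\Lat(P)\geq k+1$ and $N(P)\leq N'(P')$.

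If $\Lambda_{P'}$ is a segment, then $P'$ consists of copies of one unit vector $v'$. Monotonicity of $\cc_1^{1,0}$ gives a unit vector $v$ with $\|v\|^*_\Omega\leq\|v'\|^*_{\Omega'}$. Let $P$ consist of the same number of copies of $v$.

Otherwise put $k'=\Lat(P')-1$ and $h=\Lat(P')-|P'|-q(P')\geq0$. Then $P'\in\Adm_{k'}^{\infty,h}$. By Theorem \ref{thm:main}, some $P\in\Adm_{k'}^{\infty,h}$ has $\A_\Omega(P)\leq\A_{\Omega'}(P')$. Its index condition reads $|P|+q(P)\geq|P'|+q(P')$, so $N(P)\leq N'(P')$.
\end{proof}

\subsection{New and Sharp Obstructions}

\begin{example}\label{ex:new}
Start from the polygon with vertices
\[
(0,0),\quad(3,0),\quad(3,\tfrac13),\quad(\tfrac83,\tfrac23),\quad(2,1),\quad(0,1).
\]
Obtain $\Omega$ by imposing $2x+y\leq\frac{19}3-\frac1{12}$. Obtain $\Omega'$ by imposing $2x+3y\leq\frac{22}3-\frac1{12}$ instead. Each inequality removes a corner triangle of area $\frac1{288}$.

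Both domains have weight sequence $(\frac{10}3;\frac73,\frac13,\frac13,\frac1{12})$, so their ECH capacities agree \cite[Appendix]{CG}. Both have height one, contain the unit square, and have the same values $\|(1,j)\|^*$ for all integers $j\geq0$. By \cite[Thm.~1.6]{Mi}, all their capacities $\tilde{\mathfrak g}_k^\ell$ agree too.

The first removed triangle lies below the line $y=\frac12$, and the second lies in the $\frac12$-core. Thus $V_\Omega(\frac12)=V_{\Omega'}(\frac12)+\frac1{288}$, and $X_\Omega$ does not embed into $X_{\Omega'}$. The proof of Theorem \ref{thm:core} shows that some $\cc_k^{\ell,h}$ detects this, necessarily with $0<h<\infty$.
\end{example}

\begin{example}
Let $X_{\Omega'}$ be convex, and let $\Omega$ be the closure of a union of rectangles $[0,x]\times[0,y]$ with $x,y>t$. Suppose the $t$-core of $X_\Omega$ contains that of $X_{\Omega'}$. Then $X_\Omega$ embeds into $X_{\Omega'}$ if and only if $\Omega\subset\Omega'$. Indeed, a corner $(x,y)$ outside $\Omega'$ would give $V_\Omega(t)>V_{\Omega'}(t)$. Any extra volume which the target has near the axes is of no use.
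\end{example}

\begin{example}
Suppose $\Omega'\subset\{y\leq1\}$ is convex and the polydisk $P(a,1)$, with $a\geq1$, embeds into $X_{\Omega'}$. For $t<1$ we get $(a-t)(1-t)\leq V_{\Omega'}(t)$, which forces $(a,t)\in\Omega'$. Letting $t\to1$ shows that the polydisk is already contained in $X_{\Omega'}$. This recovers the four-dimensional sharp obstruction of \cite[Thm.~1.7]{Mi} as an endpoint of Theorem \ref{thm:core}.
\end{example}

\section{Future Work}\label{sec:future}

We do not know whether Theorem \ref{thm:core} holds for all monotone targets. Our upper bound uses convexity to build the toric compactification. A formula for $\cc_k^{\ell,h}$ on concave toric domains would be a natural next step.

For a general star-shaped domain, it is open whether the limit in Theorem \ref{thm:weyl} exists. If it does, \eqref{eq:inverse} defines core volumes without any torus action, and one can ask for their description in terms of the Reeb flow. In particular, is the critical genus always determined by the Ruelle invariant and the volume?

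\begin{thebibliography}{99}

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).

\bibitem{CT} J.~Chaidez and S.~Tanny, \emph{Elementary SFT spectral gaps and the strong closing property}, arXiv:2312.17211.

\bibitem{Choi} K.~Choi, \emph{Combinatorial embedded contact homology for toric contact manifolds}, J. Symplectic Geom. 14 (2016).

\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem{Co} T.~Coyne, \emph{Obstructions in symplectic embedding problems for four-dimensional convex toric domains}, arXiv:2610.07530.

\bibitem{CG} D.~Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, with an appendix by the author and K.~Choi, J. Differential Geom. 112 (2019).

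\bibitem{CGMM} D.~Cristofaro-Gardiner, N.~Magill and D.~McDuff, \emph{Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

\bibitem{DH} S.~Diaz and J.~Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. 309 (1988).

\bibitem{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem{GH} J.~Gutt and M.~Hutchings, \emph{Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. 18 (2018).

\bibitem{H1} M.~Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. 88 (2011).

\bibitem{H2} M.~Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. 20 (2016).

\bibitem{H3} M.~Hutchings, \emph{An elementary alternative to ECH capacities}, Proc. Natl. Acad. Sci. USA 119 (2022); section numbers as in arXiv:2201.03143.

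\bibitem{H4} M.~Hutchings, \emph{ECH capacities and the Ruelle invariant}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem{KS} N.~Kalinin and M.~Shkolnikov, \emph{Tropical formulae for summation over a part of $SL(2,\Z)$}, arXiv:1711.02089.

\bibitem{MSa} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MS} D.~McDuff and K.~Siegel, \emph{Symplectic capacities, unperturbed curves, and convex toric domains}, Geom. Topol. 28 (2024).

\bibitem{Mi} J.~Michala, \emph{Refined elementary capacities from symplectic field theory}, arXiv:2508.12525.

\bibitem{MST} M.~Miranda, P.~A.~S.~Salom\~ao and J.~Trejos, \emph{Obstructions to symplectic embeddings between toric domains}, arXiv:2608.27905.

\bibitem{Sch} F.~Schlenk, \emph{Symplectic embedding problems, old and new}, extended version of Bull. Amer. Math. Soc. 55 (2018).

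\bibitem{Si} K.~Siegel, \emph{Higher symplectic capacities}, arXiv:1902.01490.

\end{thebibliography}

\end{document}
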